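\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\nf}{\lfloor n/2\rfloor}
\newcommand{\nc}{\lceil n/2\rceil}
\newcommand{\Nb}{\overline{N}}

\title{Balanced Spanning Caterpillars of Unbounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For fixed $p$, Czygrinow and Yie found the minimum degree that forces a spanning caterpillar with exactly $p$ leaves at every spine vertex. We let $p$ grow with the order $n$ of the graph. If the number $k$ of spine vertices is even, then the threshold is exactly $n/2$ for all $p\leq(1-\varepsilon)n/\log_2 n$, and this range is asymptotically best possible. If $k$ is odd, then in the same range the threshold is $n/2+(1+o(1))p/k+O(1)$. We give an exact formula for it when $p\leq n^{2/3}/5$ and show that the formula fails when $p\geq (n\log_2 n)^{2/3}$.
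\end{abstract}

\section{Introduction}
By Dirac's theorem \cite{dirac}, minimum degree $n/2$ forces a spanning path in a graph on $n$ vertices. A slightly larger minimum degree forces many other spanning trees, as Koml\'os, S\'ark\"ozy and Szemer\'edi showed in \cite{KSS}. (All logarithms in this paper are to base $2$.)
\begin{theorem}\label{kss}
For every $\varepsilon>0$ there are $c>0$ and $n_0$ such that every graph on $n\geq n_0$ vertices with minimum degree at least $(1/2+\varepsilon)n$ contains every $n$-vertex tree of maximum degree at most $cn/\log n$.
\end{theorem}
For trees of bounded degree, Csaba, Levitt, Nagy-Gy\"orgy and Szemer\'edi \cite{CLNS} reduced the degree condition to $n/2+O(\log n)$, and Csaba \cite{csaba} proved a stability version. For trees of maximum degree $\Delta\gg n/\log n$, Yan \cite{yan} showed that the right condition is roughly $n-n^{1-(1+o(1))\Delta/n}$. We are interested in exact conditions for one natural family of trees with large degrees.

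A {\it $p$-caterpillar} is obtained from a path, called its {\it spine}, by attaching $p$ new leaves to each vertex of the path. If the spine has $k$ vertices, then the caterpillar has $n=k(p+1)$ vertices, and the letters $n,k,p$ will always be related in this way. Let $f(n,p)$ be the least integer such that every graph $G$ on $n$ vertices with $\delta(G)\geq f(n,p)$ has a spanning $p$-caterpillar. Faudree, Gould, Jacobson and West \cite{faudree} proved that minimum degree $(1-p/(p+1)^2)n$ is enough when $p$ is fixed and $n$ is large. Czygrinow and Yie \cite{CY} then found the exact value.
\begin{theorem}\label{cy}
Let $p$ be fixed and let $n=k(p+1)$ be sufficiently large. Then $f(n,p)=\nf+1$ if $k$ is odd and $p\geq3$, and $f(n,p)=\nf$ otherwise.
\end{theorem}

In this paper we remove the assumption that $p$ is fixed. Put
$$h:=\lceil k/2\rceil,\qquad q:=\lfloor p/2\rfloor,$$
and for odd $k\geq 3$ let $r$ be the least non-negative integer such that
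$$hr+\bigl(r\nc \bmod 2\bigr)\geq q.$$
Thus $r=\lceil q/h\rceil$, unless $q=hr+1$ and $r\nc$ is odd. In either case $r=p/(k+1)+O(1)$. The following is our main theorem.

\begin{theorem}\label{main}
For every $\varepsilon>0$ there is $n_0$ such that the following holds whenever $n=k(p+1)\geq n_0$, $p\geq 3$ and $k\geq(1+\varepsilon)\log n$.
\begin{itemize}
\item[(i)] If $k$ is even, then $f(n,p)=n/2$.
\item[(ii)] If $k$ is odd, then
$$\nf+r\leq f(n,p)\leq \nf+r+\frac{100p}{k^2}.$$
In particular, $f(n,p)=\nf+r$ if $p\leq n^{2/3}/5$.
\item[(iii)] If $k$ is odd and $p\geq k^2\log^2 n$, then $f(n,p)\geq \nf+r+\dfrac{p}{100k^2}$.
\end{itemize}
\end{theorem}

We have $r=1$ for $3\leq p\leq k+2$ and $r\geq2$ for $p\geq k+5$. So for odd $k$ the formula of Theorem \ref{cy} remains true until $p$ is about $\sqrt n$, and then the threshold starts to grow like $n/2+p^2/n$. For odd $k$ and $p>n^{2/3}/5$ we do not determine $f(n,p)$ exactly. However, (iii) applies as soon as $p\geq(n\log n)^{2/3}$. Hence the exponent $2/3$ in (ii) cannot be increased, and from that point on the error term in (ii) has the correct order.

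The assumption on $k$ is also needed. This follows from our second result, which holds for all $p$.

\begin{theorem}\label{asym}
For every $\varepsilon>0$ there is $n_0$ such that, for all $p\geq1$ and $n=k(p+1)\geq n_0$,
$$\left|\frac{f(n,p)}{n}-\max\left\{\frac12,\,1-n^{-1/k}\right\}\right|\leq\varepsilon.$$
\end{theorem}
In particular, $f(n,p)$ exceeds $n/2$ by a linear term when $k\leq(1-\varepsilon)\log n$. The new case of Theorem \ref{asym} is $k=\Theta(\log n)$, which lies between the ranges treated in \cite{KSS} and \cite{yan}.

The lower bounds come from three examples. The first one builds on the examples in \cite{CY}.

\begin{example}\label{ex1}
The graph $K_{\nf}\cup K_{\nc}$ is disconnected, so $f(n,p)\geq\nf$. Now let $k\geq3$ be odd and $p\geq 3$. Note that
\begin{equation}\label{half}
\nc=h+p(h-1)+q .
\end{equation}
Let $G$ consist of graphs on disjoint sets $A$ and $B$, where $|A|=\nc$ and $|B|=\nf$, together with all edges between $A$ and $B$. If $G$ has a spanning $p$-caterpillar, then some $U\in\{A,B\}$ contains $h+j$ spine vertices with $j\geq0$. The other spine vertices carry only $p(h-1-j)$ leaves. By \eqref{half}, the spine vertices in $U$ therefore have at least
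\begin{equation}\label{need}
q+j(p-1)-(\nc-|U|)
\end{equation}
distinct neighbors in $U$.

Put $s:=r-1$, so that $0\leq s\leq p-1$. Let all degrees in $G[A]$ be $s$, except for one degree $s+1$ if $s|A|$ is odd. Then $h+j$ vertices of $A$ have at most $(h+j)s+(s|A|\bmod 2)<q+j(p-1)$ neighbors in $A$. If $n$ is even, let $G[B]$ be a copy of $G[A]$. If $n$ is odd and $s=0$, let $G[B]$ be empty; here $p\geq4$, so \eqref{need} is positive. If $n$ is odd and $s\geq1$, let all degrees in $G[B]$ be $s-1$, except for at most one degree $s$. Then $h+j$ vertices of $B$ have at most $(h+j)(s-1)+1<q-1+j(p-1)$ neighbors in $B$. In each case $\delta(G)\geq\nf+r-1$ and $G$ has no spanning $p$-caterpillar. Thus $f(n,p)\geq\nf+r$.
\end{example}

\begin{example}\label{ex2}
For Theorem \ref{main}(iii) we use the same construction, with $G[A]$ and $G[B]$ chosen so that neighborhoods overlap. Put $t:=p/k^2\geq\log^2n$ and let $m$ be the largest integer with $2mh\leq q-2+p/(100k)$. Then $2m\geq q/h+t/60$ and $M:=mh=(1/4+o(1))p$. Let $N\in\{\nf,\nc\}$ and let $\pi_1,\dots,\pi_m$ be independent uniformly random permutations of $[N]$. Form a graph $H$ on $[N]$ by joining $v$ to $\pi_i(v)$ whenever these are distinct. Clearly $\Delta(H)\leq2m\leq p-1$.

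Fix $v$ and call $i$ {\it wasteful} if $\pi_i(v)=\pi_i^{-1}(v)$, or if one of these two vertices equals $\pi_{i'}^{\pm1}(v)$ for some $i'<i$. Given $\pi_1,\dots,\pi_{i-1}$, this has probability at most $5m/N$. Since $5m^2/N=O(t/k)=o(t)$, the Chernoff bound shows that there are at most $t/1000$ wasteful indices with probability $1-o(1/n)$. So with probability $1-o(1)$,
$$\delta(H)\geq2m-t/500\geq r+t/100 .$$

Next fix a set $X$ of $h$ vertices and reveal the $M$ values $\pi_i(x)$, $x\in X$, one at a time. Call a step a {\it repeat} if its value has appeared before. Once $M/3$ distinct values have appeared, each step is a repeat with conditional probability at least $(M/3-h)/N\geq1/(7k)$. If there are fewer than $p/(100k)$ repeats, then $M/3$ distinct values appear before the last $\lfloor M/2\rfloor$ steps. Hence the probability of having so few repeats is at most
$$\Pr\left(\mathrm{Bin}\left(\lfloor M/2\rfloor,\tfrac1{7k}\right)<\tfrac{p}{100k}\right)=e^{-\Omega(p/k)}=o(n^{-h}),$$
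as the mean of this binomial variable is $(1+o(1))p/(56k)$. Thus with probability $1-o(1)$ every set of $h$ vertices has at most $2M-p/(100k)\leq q-2$ neighbors in $H$. Then any $h+j$ vertices have at most $q-2+j(p-1)$ neighbors, which is less than \eqref{need}. Placing such graphs on $A$ and $B$ gives a graph with minimum degree at least $\nf+r+t/100$ and no spanning $p$-caterpillar.
\end{example}

\begin{example}\label{ex3}
The lower bound in Theorem \ref{asym} is the domination obstruction used in \cite{KSS,faudree,yan}. By Example \ref{ex1} we may assume that $k<\log n$, and we may also assume that $\varepsilon<1$. Put $s:=n^{-1/k}+\varepsilon/2<1$. Since $ns^k\geq\max\{n(\varepsilon/2)^k,(1+\varepsilon/2)^k\}$, we have $ns^k\geq n^c$ for some $c=c(\varepsilon)>0$. So the random graph $G(n,1-s)$ has a dominating set of size $k$ with probability at most $n^k\exp(-(n-k)s^k)=o(1)$. With probability $1-o(1)$ its minimum degree is at least $(1-n^{-1/k}-\varepsilon)n$. Finally, the spine of a spanning caterpillar is a dominating set.
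\end{example}

To prove the upper bounds we treat non-extremal and extremal graphs separately, as is done in \cite{CY}. We do not use absorption or Theorem \ref{cy}. Instead we choose the vertices of the spine at random and attach the leaves by Hall's theorem. Yan \cite{yan} places the parents of leaves in a random set in a similar way, in graphs of much larger minimum degree. Dragani\'c, Keevash and M\"uyesser \cite{DKM} showed that a random half of a non-extremal Dirac graph is Hamiltonian with high probability, and we need a statement of this kind for much smaller sets. The exact value of the threshold comes from the extremal case, where a random sample is used to find a star forest with the largest number of leaves that the degrees guarantee.

We write $V$ for $V(G)$. For sets $X,Y\subseteq V$, which may intersect, $||X,Y||$ is the number of ordered pairs $(x,y)\in X\times Y$ with $xy\in E(G)$. The {\it non-neighbors} of $v$ are the vertices of $\Nb(v):=V\setminus N(v)$, including $v$ itself. We call $G$ {\it $\beta$-extremal} if $||X,Y||\leq\beta n^2$ for some $X,Y\subseteq V$ with $|X|,|Y|\geq(1/2-\beta)n$. A {\it star forest} is a family of disjoint stars, each with a specified center and at least one leaf.

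Section \ref{sampling-sec} contains the sampling lemma and the standard tools. The non-extremal case and Theorem \ref{asym} are proved in Section \ref{non-extremal-sec}. Section \ref{extremal-sec} deals with extremal graphs and finishes the proof of Theorem \ref{main}.

\section{Sampling Lemma}\label{sampling-sec}
We begin with the tools for building a spine and for attaching its leaves. The three parts of the next theorem are due to Dirac \cite{dirac}, Moon and Moser \cite{MM}, and Nash-Williams \cite{NW}, respectively.
\begin{theorem}\label{ham}
A graph $H$ on $m\geq3$ vertices is Hamiltonian in each of the following cases.
\begin{itemize}
\item[(a)] $\delta(H)\geq m/2$.
\item[(b)] $H$ is bipartite with classes of equal size and $\delta(H)>m/4$.
\item[(c)] $H$ is $2$-connected and $\delta(H)\geq\max\{(m+2)/3,\alpha(H)\}$, where $\alpha(H)$ is the independence number.
\end{itemize}
\end{theorem}

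For a function $c$ on a set $S$ and $X\subseteq S$ we write $c(X):=\sum_{x\in X}c(x)$.
\begin{lemma}\label{hall}
Let $S,L$ be disjoint sets of vertices and let $c:S\to\{0,1,2,\dots\}$ satisfy $c(S)=|L|$. Then either the vertices of $L$ can be attached to neighbors in $S$ so that each $x\in S$ receives exactly $c(x)$ of them, or there are non-empty sets $X\subseteq S$, $Y\subseteq L$ with $||X,Y||=0$ and $c(X)+|Y|>|L|$.

The first alternative holds if, for some $a$, every vertex of $S$ has at most $a$ non-neighbors in $L$ and $c(N(y)\cap S)\geq a$ for every $y\in L$.
\end{lemma}
{\bf Proof.} Replace each $x\in S$ by $c(x)$ copies and apply Hall's theorem. If there is no perfect matching, then $|N(X)\cap L|<c(X)$ for some $X\subseteq S$, and we take $Y:=L\setminus N(X)$. Under the last assumption we would have $|Y|\leq a$ and $c(X)\leq|L|-a$, which is impossible. $\Box$

\medskip
Let $R$ be a uniformly random $m$-element subset of a set $U$ and let $A\subseteq U$. We will use Hoeffding's inequality \cite{hoeffding} and an elementary union bound:
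\begin{equation}\label{tails}
\Pr\left(\left||A\cap R|-\frac{m|A|}{|U|}\right|\geq t\right)\leq2e^{-2t^2/m},\qquad
\Pr(|A\cap R|\geq j)\leq\binom mj\left(\frac{|A|}{|U|}\right)^j.
\end{equation}
If we condition on $R$ containing one or two given vertices, then the rest of $R$ is uniformly distributed in the rest of $U$, and the mean of $|A\cap R|$ changes by at most $2$.

Given $\eta>0$, we say that a set $S\subseteq V$ of size $k\leq n/2$ {\it represents} a set $A\subseteq V$ if $\bigl||A\cap S|/k-|A|/n\bigr|\leq\eta$. Since $n-k\geq k$, it then follows that
\begin{equation}\label{rep}
\left|\frac{|A\cap L|}{|L|}-\frac{|A|}{n}\right|\leq\eta\qquad\text{for both } L=S \text{ and } L=V\setminus S.
\end{equation}
Our samples can be too small to represent all the sets we need. The next lemma bounds the number of exceptions.

\begin{lemma}[Sampling Lemma]\label{sampling}
For every $\eta>0$ there is $k_0$ such that the following holds for $k_0\leq k\leq n/2$. For each $(x,y)\in V^2$ let $\mathcal A(x,y)$ be a family of at most three subsets of $V$. Let $S$ be a uniformly random $k$-element subset of $V$. Call $y\in V$ bad if, for some $x\in S$, some member of $\mathcal A(x,y)$ is not represented by $S$. Then with probability at least $0.9$ there are at most $n/k^2$ bad vertices and none of them is in $S$.
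\end{lemma}
{\bf Proof.} Put $\xi:=6e^{-\eta^2k/2}$. By \eqref{tails}, the probability that some member of $\mathcal A(x,y)$ is not represented is at most $\xi$, both conditionally on $x\in S$ and conditionally on $x,y\in S$. So the expected number of bad vertices is at most $\xi kn$, and the expected number of bad vertices in $S$ is at most $\xi k^2$. By Markov's inequality the conclusion fails with probability at most $\xi(k^3+k^2)$, which is less than $0.1$ for large $k$. $\Box$

\section{Non-extremal case}\label{non-extremal-sec}
We now show that in a non-extremal graph almost every set of $k$ vertices is the spine of a spanning $p$-caterpillar, provided that it is dominating.

\begin{lemma}\label{non-extremal}
For every $0<\beta<1/4$ there is $k_0$ such that the following holds for all $p\geq1$ and $k\geq k_0$. Let $G$ be a graph on $n=k(p+1)$ vertices which is not $\beta$-extremal. If $\delta(G)\geq n/2$ and $n(1-\delta(G)/n)^k\leq1/2$, then $G$ has a spanning $p$-caterpillar.
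\end{lemma}
{\bf Proof.} Put $\eta:=\beta/10$ and
$$B(x,y):=\{z\in\Nb(y):|N(z)\cap\Nb(x)|\geq\beta n/2\}.$$
If $|\Nb(x)|,|\Nb(y)|\geq(1/2-\beta)n$, then $\beta n^2<||\Nb(y),\Nb(x)||\leq|B(x,y)|n+\beta n^2/2$, and so $|B(x,y)|\geq\beta n/2$. Apply Lemma \ref{sampling} with
$$\mathcal A(x,y):=\{\Nb(y),\ N(y)\cap\Nb(x),\ B(x,y)\}.$$
A random $k$-element set fails to be dominating with probability at most $n(1-\delta(G)/n)^k\leq1/2$. Hence there is a dominating set $S$ of size $k$ which contains no bad vertex and for which the number of bad vertices is at most $n/k^2<p$. By \eqref{rep}, a vertex which is not bad has at most $(1/2+\eta)|L|$ non-neighbors in $L$, for $L\in\{S,V\setminus S\}$.

\begin{claim}\label{edge}
Let $L\in\{S,V\setminus S\}$. Suppose that $X\subseteq S$ and $Y\subseteq L$ satisfy $|X|\geq(1/2-\eta)k$ and $|Y|\geq(1/2-\eta)|L|$, and that some vertex of $Y$ is not bad. Then $||X,Y||>0$.
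\end{claim}
{\bf Proof.} Suppose that $||X,Y||=0$. Take $x\in X$ and a vertex $y\in Y$ which is not bad. Then $X\subseteq\Nb(y)\cap S$ and $Y\subseteq\Nb(x)\cap L$. By \eqref{rep}, both $\Nb(x)$ and $\Nb(y)$ have size at least $(1/2-2\eta)n$, so $|B(x,y)|\geq\beta n/2$. Moreover, $X$ misses at most $2\eta k$ vertices of $\Nb(y)\cap S$, and $Y$ misses at most $2\eta|L|$ vertices of $\Nb(x)\cap L$.

Since $|B(x,y)\cap S|\geq(\beta/2-\eta)k>2\eta k$, there is $z\in X\cap B(x,y)$. As $z$ is not bad, $N(z)\cap\Nb(x)$ is represented, and so it has more than $2\eta|L|$ vertices in $L$. One of them lies in $Y$, a contradiction. $\Box$

\medskip
We have $\delta(G[S])\geq(1/2-\eta)k\geq(k+2)/3$. Claim \ref{edge} with $X=Y$ gives $\alpha(G[S])\leq\delta(G[S])$. If deleting at most one vertex disconnected $G[S]$, then each component would have at least $\delta(G[S])$ vertices, again contradicting the claim. By Theorem \ref{ham}(c), $G[S]$ has a spanning path, which will be the spine.

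Apply Lemma \ref{hall} with $L:=V\setminus S$ and $c(x):=p$ for all $x\in S$. If the leaves cannot be attached, then there are non-empty $X\subseteq S$, $Y\subseteq L$ with $||X,Y||=0$ and $|X|/k+|Y|/|L|>1$. Since $S$ is dominating, $X\neq S$, and thus $|Y|>p$. So $Y$ contains a vertex which is not bad, and hence $|X|\leq(1/2+\eta)k$. Considering any vertex of $X$ gives $|Y|\leq(1/2+\eta)|L|$. It follows that $|X|>(1/2-\eta)k$ and $|Y|>(1/2-\eta)|L|$, contrary to Claim \ref{edge}. $\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{asym}.} We may assume that $\varepsilon<1$. The lower bound is given by Examples \ref{ex1} and \ref{ex3}. Suppose that $\delta(G)/n\geq\max\{1/2,1-n^{-1/k}\}+\varepsilon/2$. Then $n^{-1/k}>\varepsilon/2$, so $k$ is large when $n$ is large, and
$$n(1-\delta(G)/n)^k\leq(1-\varepsilon/2)^k\leq1/2.$$
Put $\beta:=\varepsilon/10$. Every vertex has at least $4\beta n$ neighbors in each set of size at least $(1/2-\beta)n$, so $G$ is not $\beta$-extremal. Lemma \ref{non-extremal} now applies. $\Box$

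\section{Extremal case}\label{extremal-sec}
Throughout this section $\varepsilon,n,p,k$ are as in Theorem \ref{main}. We choose $\gamma>0$ small in terms of $\varepsilon$, then $\mu>0$ small in terms of $\gamma$, and put $\beta:=(\mu/30)^2$. We take $n$ large in terms of these constants. Note that $k\geq\log n$, $p\leq n/\log n$ and $pk\geq3n/4$. Let $G$ be a $\beta$-extremal graph on $n$ vertices with $\delta(G)\geq n/2$.

Such a graph is close to two disjoint cliques or contains an almost complete, almost balanced spanning bipartite graph. We call these the {\it split type} and the {\it bipartite type}. To treat them together, for $i\in\{1,2\}$ we put $i^*:=i$ in the split type and $i^*:=3-i$ in the bipartite type. The first lemma is a version of a standard classification; see \cite{KLS}.

\begin{lemma}\label{structure}
For one of the two types there are a partition $V=V_1\cup V_2$ and a set $T\subseteq V$ with the following properties.
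\begin{itemize}
\item[(a)] $\nc\leq|V_1|\leq(1/2+\mu)n$ and $|V\setminus T|\leq\mu n$. Every vertex of $T\cap V_i$ has at most $\mu n$ non-neighbors in $V_{i^*}$.
\item[(b)] Every vertex of $V_i$ has at least $\gamma n$ neighbors in $V_{i^*}$.
\item[(c)] In the bipartite type, $|V_1|=\nc$ or $\Delta(G[V_1])\leq2\gamma n$.
\end{itemize}
\end{lemma}
{\bf Proof.} Take $X,Y$ of size $\lceil(1/2-\beta)n\rceil$ with $||X,Y||\leq\beta n^2$, and write $|X\cap Y|=an$. Every vertex has at least $(1/2-2\beta-a)n$ neighbors in $X\cup Y$. Summing over $X\cap Y$ gives $a(1/2-2\beta-a)\leq2\beta$, so $a\leq10\beta$ or $a\geq1/2-12\beta$. Put $U_1:=X$ and $U_2:=V\setminus X$. In the first case $||U_1,U_2||\leq13\beta n^2$ and we choose the split type. In the second case $||U_1,U_1||\leq13\beta n^2$ and we choose the bipartite type. As $\delta(G)\geq n/2$ and $|U_i|\leq(1/2+\beta)n$, in both cases $U_i\times U_{i^*}$ contains at most $14\beta n^2$ non-adjacent pairs. Call $v\in U_i$ exceptional if it has more than $4\sqrt\beta n$ non-neighbors in $U_{i^*}$. There are at most $8\sqrt\beta n$ exceptional vertices.

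For $i=1,2$ simultaneously, move each vertex of $U_i$ with fewer than $n/5$ neighbors in $U_{i^*}$ to the other class. Only exceptional vertices are moved. Name the new classes so that $|V_1|\geq|V_2|$. Now every vertex of $V_i$ has at least $n/6$ neighbors in $V_{i^*}$. In the bipartite type we continue as follows: while $|V_1|>\nc$ and some vertex of $V_1$ has more than $2\gamma n$ neighbors in $V_1$, move that vertex to $V_2$. There are at most $9\sqrt\beta n$ such moves. Properties (a)--(c) hold if $T$ is the set of non-exceptional vertices which were never moved. $\Box$

\medskip
Fix this type and partition, and put $u:=|V_1|-\nc$ and $\rho:=\delta(G)-\nf$. Then $0\leq u\leq\mu n$ and $|V_2|=\nf-u$, so
\begin{equation}\label{degrees}
\delta(G[V_1])\geq\rho+u\qquad\text{and}\qquad|N(v)\cap V_1|\geq\rho+u+1\ \text{ for every }v\in V_2.
\end{equation}

\begin{lemma}\label{spine}
For $i=1,2$ let $S_i\subseteq V_i$ have size at least $k/3$, and suppose that every vertex of $S_i$ has at most $k/20$ non-neighbors in $S_{i^*}$. In the split type, $G[S_i]$ has a spanning path starting at any given vertex. In the bipartite type, if $|S_1|$ and $|S_2|$ differ by at most one, then $G[S_1\cup S_2]$ has a spanning path starting at any given vertex of a largest class.
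\end{lemma}
{\bf Proof.} Use Theorem \ref{ham}(a) or (b). In the bipartite type with $|S_1|\neq|S_2|$, first remove the given vertex, and afterwards join it to one of its neighbors on the cycle. $\Box$

\begin{lemma}\label{greedy}
In the bipartite type, for every vertex $z$ there is a star forest in $G[V_1\setminus\{z\}]$ with exactly $2u$ leaves and at most $4\mu k$ stars, such that each star has its center in $T$ and at most $p$ leaves.
\end{lemma}
{\bf Proof.} We may assume that $u\geq1$, so $\Delta(G[V_1])\leq2\gamma n$. We choose stars with $s:=\min\{p,\lceil u/2\rceil\}$ leaves one at a time. Suppose that the stars chosen so far have fewer than $2u$ leaves, and let $U$ consist of their vertices and $z$. Then $|U|\leq4u$. Each vertex of $U\cap V_1$ has at most $2\gamma n$ neighbors in $V_1$, and $(T\cap V_1)\setminus U$ has at least $n/3$ vertices. So one of these vertices has at most $24\gamma u\leq u/2$ neighbors in $U\cap V_1$. By \eqref{degrees} it has at least $s$ neighbors in $V_1\setminus U$, and it can serve as the next center. At the end we discard surplus leaves. The number of stars is at most $\lceil2u/s\rceil\leq5+2u/p\leq4\mu k$. $\Box$

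\medskip
Call a vertex {\it flexible} if it has at least $\gamma n$ neighbors in each of $V_1$ and $V_2$. The leaves of a flexible spine vertex can be divided between the classes in any way, and this removes all divisibility problems.

\begin{lemma}\label{flexible}
If $G$ has a flexible vertex $z$, then $G$ has a spanning $p$-caterpillar.
\end{lemma}
{\bf Proof.} In the bipartite type let $F$ be the forest from Lemma \ref{greedy}, and in the split type let $F$ be empty. For $i=1,2$ choose a set $Z_i\subseteq(N(z)\cap V_i)\setminus V(F)$ of size $2p$, and put
$$T_i:=(T\cap V_i)\setminus(V(F)\cup Z_i\cup\{z\}).$$
Then $|V_i\setminus T_i|\leq6\mu n$ and $|T_i|\geq(1/2-7\mu)n$. Let $m:=\lfloor(1/2-\gamma)k\rfloor$, and let $R_1\subseteq T_1$ and $R_2\subseteq T_2$ be independent uniformly random sets of size $m$.

For a vertex $v$ let $a_i:=|\Nb(v)\cap T_i|/|T_i|$. Since $|\Nb(v)|\leq n/2$, we have $(a_1+a_2)/2\leq1/(2-28\mu)$. So the probability that $v$ has no neighbor in $R_1\cup R_2$ is at most
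$$(a_1a_2)^m\leq(2-28\mu)^{-2m}\leq2^{-(1-3\gamma)k}=o(1/n),$$
because $k\geq(1+\varepsilon)\log n$. In this proof, call $v$ {\it bad} if $|\Nb(v)\cap R_i|$ differs from $a_im$ by more than $\gamma k/10$ for some $i$. By \eqref{tails} this has probability at most $4e^{-\gamma^2k/100}$, even conditionally on $v\in R_1\cup R_2$. Using Markov's inequality, we can therefore fix $R_1,R_2$ so that
\begin{itemize}
\item every vertex has a neighbor in $R_1\cup R_2$;
\item the set $W$ of bad vertices has size at most $n/k^2\leq p/100$;
\item $W$ contains no vertex of $R_1\cup R_2\cup\{z\}$ and no center of $F$.
\end{itemize}
A vertex outside $W$ with at least $\gamma n$ neighbors in $V_i$ has at least $\gamma k/2$ neighbors in $R_i$. A vertex of $(T\cap V_i)\setminus W$ has at most $\gamma k$ non-neighbors in $R_{i^*}$.

All vertices of $R_1\cup R_2$ will be on the spine. Attach each $w\in W$ as a leaf to a neighbor in $R_1\cup R_2$. If that neighbor is in $R_i$, then count $w$ as a member of class $i^*$. Count every other vertex of $V_i\setminus\{z\}$ as a member of class $i$. Let $n_1$ be the size of class $1$, and let $\varphi$ be the number of leaves of $F$ outside $W$. Then
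$$|V_1|-|W|-1\leq n_1\leq|V_1|+|W|,$$
and $\varphi\geq2u-|W|$ in the bipartite type. We claim that there are integers $k_1,k_2\geq(1/2-2\mu)k$, $0\leq j\leq p$ and $0\leq x\leq\varphi$ such that
\begin{equation}\label{count}
k_1+k_2=k-1,\qquad n_1=k_1+pk_{1^*}+j+x,
\end{equation}
and such that $|k_1-k_2|\leq1$ in the bipartite type.

In the split type take $x=0$ and divide $n_1$ by $p+1$ with remainder $j$. Now consider the bipartite type, and note that $j+x$ can be any integer from $0$ to $p+\varphi$. If $k$ is odd, take $k_1=k_2=(k-1)/2$. By \eqref{half}, $|V_1|-k_1-pk_2=u+q+1$. So $n_1-k_1-pk_2$ lies between $u+q-|W|\geq0$ and $u+q+1+|W|\leq p+\varphi$, as required. If $k$ is even, the two choices of $(k_1,k_2)$ give $k_1+pk_2=n/2-p$ and $k_1+pk_2=n/2-1$. So \eqref{count} can be solved whenever $n/2-p\leq n_1\leq n/2+p-1+\varphi$, and this holds because $|V_1|=n/2+u$.

Let $S_i$ consist of $R_i$, the centers of $F$ in $V_i$, and enough further vertices of $T_i\setminus W$ to make $|S_i|=k_i$. This is possible as $m+4\mu k\leq k_i\leq n/4$. Every vertex of $S_i$ has at most $\gamma k+k_{i^*}-m\leq3\gamma k$ non-neighbors in $S_{i^*}$, and $z$ has neighbors in both $S_1$ and $S_2$. By Lemma \ref{spine} there is a path with vertex set $S_1\cup S_2\cup\{z\}$: in the split type $z$ joins the two paths, and in the bipartite type $z$ is an end. This path is the spine. Attach $x$ leaves of $F$ outside $W$ to their centers, and attach $j$ vertices of $Z_1\setminus W$ and $p-j$ vertices of $Z_2\setminus W$ to $z$.

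For $v\in S_1\cup S_2$ let $c(v)$ be the number of leaves that $v$ still needs. Let $L_i$ be the set of vertices of $V_{i^*}$ not yet used. By \eqref{count}, $c(S_i)=|L_i|$ for $i=1^*$. The same holds for the other value of $i$, since the two totals agree. Every vertex of $S_i$ has at most $\mu n$ non-neighbors in $L_i$. Every $y\in L_i$ lies outside $W$, so by Lemma \ref{structure}(b) it has at least $\gamma k/2$ neighbors in $R_i$, and $c(N(y)\cap S_i)\geq\gamma pk/2-|W|\geq\mu n$. Lemma \ref{hall} attaches $L_i$ to $S_i$ and completes the caterpillar. $\Box$

\medskip
From now on we assume that {\it $G$ has no flexible vertex}. By Lemma \ref{structure}(b), every vertex of $V_i$ then has fewer than $\gamma n$ neighbors outside $V_{i^*}$. Hence it has at most $2\gamma n$ non-neighbors in $V_{i^*}$.

Call a set $Q\subseteq V_i$ {\it spread} if every vertex of $V_{i^*}$ has at most $k/100$ non-neighbors in $Q$. Sets of size at most $k/100$ are spread, and so are subsets of spread sets. Suppose that $U\subseteq V_i$, $|U|\geq n/3$, and $Q$ is a uniformly random subset of $U$ of a given size at most $k+1$. Since $k\geq\log n$ and $\gamma$ is small, \eqref{tails} gives
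\begin{equation}\label{spread}
\Pr(Q\text{ is not spread})\leq n2^{k+1}(6\gamma)^{k/100}\leq n^{-2}.
\end{equation}
The next lemma reduces the problem to finding a star forest.

\begin{lemma}\label{finish}
$G$ has a spanning $p$-caterpillar in each of the following cases.
\begin{itemize}
\item[(a)] The type is bipartite, and $G[V_1]$ contains a star forest $F$ with exactly $x:=|V_1|-h-p(k-h)$ leaves and at most $h$ stars. Each star has at most $p$ leaves, and the centers, with at most one exception, form a spread set.
\item[(b)] The type is split, and there are $i\in\{1,2\}$ and $0\leq x\leq p$ such that $k_i:=(|V_i|+x)/(p+1)$ is an integer. There is a star forest $F$ with exactly $x+1$ leaves, all in $V_{3-i}$, whose centers form a spread subset of $V_i$ of size at most $k_i$.
\end{itemize}
\end{lemma}
{\bf Proof.} In (a) put $k_1:=h$ and $k_2:=k-h$. In (b) put $k_{3-i}:=k-k_i$ and select one leaf $w$ of $F$. In both cases $k_1,k_2\geq0.49k$ and $x\leq\mu n+p$. For $j=1,2$ let $S_j$ consist of the centers of $F$ in $V_j$, the vertex $w$ if it is defined and lies in $V_j$, and a spread subset of $V_j\setminus V(F)$ of the size which makes $|S_j|=k_j$. Such a subset exists by \eqref{spread}. Every vertex of $V_{j^*}$ has at most $k/50+1\leq k/40$ non-neighbors in $S_j$. By Lemma \ref{spine} there is a path with vertex set $S_1\cup S_2$; in (b) we join the two paths by the edge between $w$ and its center. Take this path as the spine, and attach the $x$ leaves of $F$ which are not on it to their centers.

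Let $c(v)$ be the number of leaves that a spine vertex $v$ still needs, and let $L_j$ be the set of unused vertices of $V_{j^*}$. In (a) we have $|L_2|=p(k-h)=c(S_2)$, and in (b) we have $|L_i|=pk_i-x=c(S_i)$. Comparing totals, $|L_j|=c(S_j)$ for both $j$. Every vertex of $S_j$ has at most $2\gamma n$ non-neighbors in $L_j$, and every $y\in L_j$ satisfies $c(N(y)\cap S_j)\geq p(0.49k-k/40)-x\geq2\gamma n$. So Lemma \ref{hall} applies. $\Box$

\medskip
For odd $k$ we may need $h$ stars which lose no leaves to overlaps and whose centers are spread. We obtain them by sampling twice as many centers as we need and keeping the better half. Put $\theta:=\lfloor100p/k^2\rfloor$.

\begin{lemma}\label{stars}
Let $k$ be odd, let $\max\{1,q-1\}\leq\ell\leq p$, and put $d:=\lceil\ell/h\rceil$ and $D:=d+\theta$. Suppose that $C\subseteq V_1$ and $L\subseteq V$ satisfy $|C|\geq0.49n$ and
$$\sum_{w\in L}\min\{D,|N(w)\cap C|\}\geq(1-4/k)D|C|.$$
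Then there is a star forest with exactly $\ell$ leaves, all in $L$, whose centers form a spread subset of $C$ of size at most $h$.
\end{lemma}
{\bf Proof.} If $\theta>0$, then $p\geq k^2/100$, so $d\geq p/(2k)$ and $\theta\leq200d/k$. Thus $D\leq1.1d$ in every case. Put $g:=\min\{h,\ell\}$ and note that $\ell\leq gd\leq2\ell$. Let $Q$ be a uniformly random subset of $C$ of size $2g$, and put $\lambda:=2g/|C|$. Then
$$D\lambda\leq\frac{4.4\ell}{0.49n}\leq\frac9k.$$
For $w\in L$ fix a set $N_w\subseteq N(w)\cap C$ of size $\min\{D,|N(w)\cap C|\}$. For $v\in Q$ let $a(v)$ be the number of vertices $w\in L\setminus Q$ with $N_w\cap Q=\{v\}$. These vertices are the leaves of disjoint stars centered in $Q$.

Given $w\in L$ and $v\in N_w$, the probability that $v$ is the only vertex of $N_w\cup\{w\}$ in $Q$ is at least $\lambda-D\lambda^2$. Therefore
$$\mathbb E\sum_{v\in Q}a(v)\geq(1-4/k)D|C|\lambda(1-9/k)\geq2g\left(D-\frac{13D}k\right).$$
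Since $d\leq2p/k+1$ and $100p/k^2<\theta+1$, we have
$$\frac{13D}{k}\leq\frac{29p}{k^2}+\frac{15}k\leq0.29(\theta+1)+\frac{15}{k}\leq\theta+\frac13 .$$
So the expectation is at least $2g(d-1/3)$. The sum never exceeds $n$, so by \eqref{spread} there is a spread $Q$ with
$$\sum_{v\in Q}a(v)\geq2g(d-1/3)-1/n>g(2d-1).$$
If the $g$ largest values $a(v)$ had sum less than $gd$, then each of the other $g$ values would be at most $d-1$, and the total would be less than $g(2d-1)$. Hence the $g$ largest stars have at least $gd\geq\ell$ leaves. Discard the surplus leaves and any center left without leaves. $\Box$

\begin{lemma}\label{rigid}
If $k$ is even, or if $k$ is odd and $\rho\geq r+\theta$, then $G$ has a spanning $p$-caterpillar.
\end{lemma}
{\bf Proof.} We find a forest as in Lemma \ref{finish}. For odd $k$, recall that $r\geq1$ and $hr\geq q-1$.

\medskip
\noindent{\bf Case 1.} The type is bipartite.\\
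The required number of leaves is $x=u$ if $k$ is even and, by \eqref{half}, $x=u+q$ if $k$ is odd. If $x\leq2u$, we take a suitable part of the forest from Lemma \ref{greedy}. Its centers are spread, because there are at most $4\mu k$ of them. So assume that $k$ is odd and $u<q$. Then $q\leq x\leq p$, and $\delta(G[V_1])\geq r+u+\theta$ by \eqref{degrees}. If $h(r+u)\geq x$, then we apply Lemma \ref{stars} with $\ell=x$ and $C=L=V_1$.

By the definition of $r$, the only remaining possibility is that $u=0$, $x=q=hr+1$ and $r|V_1|$ is odd. We may assume that $\Delta(G[V_1])<q$, since otherwise one star is enough. The graph $G[V_1]$ cannot be $r$-regular, so it contains a star $Z$ with $r+1$ leaves. Put $C=L:=V_1\setminus V(Z)$ and $\ell:=hr$, so that $d=r$ and $D=r+\theta$. Then
$$\sum_{w\in C}\min\{D,|N(w)\cap C|\}\geq D|C|-(r+2)q\geq(1-4/k)D|C|,$$
because $(r+2)q\leq3Dp/2\leq3Dn/(2k)$ and $|C|\geq0.49n$. Lemma \ref{stars} gives at most $h$ stars in $G[C]$ with $hr$ leaves in total. If there are $h$ of them, delete a smallest one, which has at most $r$ leaves. Now add $Z$. We have at most $h$ stars and at least $hr+1=x$ leaves, and all centers except that of $Z$ lie in a spread set. Discarding surplus leaves gives the forest for Lemma \ref{finish}(a).

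\medskip
\noindent{\bf Case 2.} The type is split.\\
Let $0\leq x_2\leq p$ be such that $p+1$ divides $|V_2|+x_2$. If $x_2\leq u$, then by \eqref{degrees} any vertex of $V_2$ is the center of a star with $x_2+1$ leaves in $V_1$, and Lemma \ref{finish}(b) applies with $i=2$. If $k$ is even, then $x_2\equiv u\pmod{p+1}$, and so $x_2\leq u$. If $k$ is odd, then \eqref{half} gives
$$|V_1|=h(p+1)-(p-q-u),\qquad|V_2|=h(p+1)-(u+q+1),$$
and so $x_2\leq u$ provided that $u\geq p-q$.

Thus we may assume that $k$ is odd and $u<p-q$. We use Lemma \ref{finish}(b) with $i=1$, $x:=p-q-u\leq q+1$ and $k_1=h$. To find the forest, put $\ell:=q+2\leq p$, $C:=V_1$ and $L:=V_2$. We have $h(r+1)\geq q-1+h\geq\ell$, so $d\leq r+1$. By \eqref{degrees}, every vertex of $L$ has at least $r+\theta+1\geq D$ neighbors in $C$. Also $|V_1|-|V_2|\leq2u+1\leq p$, so $|L|\geq(1-2/k)|C|$. Lemma \ref{stars} gives a forest with $q+2$ leaves, of which we keep $x+1$. $\Box$

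\medskip
\noindent{\bf Proof of Theorem \ref{main}.} The lower bounds are given by Examples \ref{ex1} and \ref{ex2}. For the upper bounds, let $G$ be a graph on $n$ vertices with $\delta(G)\geq n/2$ if $k$ is even, and $\delta(G)\geq\nf+r+\theta$ if $k$ is odd. Since $r\geq1$, in both cases $\delta(G)\geq n/2$, and
$$n(1-\delta(G)/n)^k\leq n2^{-k}\leq n^{-\varepsilon}\leq1/2.$$
If $G$ is not $\beta$-extremal, then Lemma \ref{non-extremal} gives a spanning $p$-caterpillar. Otherwise we use Lemma \ref{flexible} if $G$ has a flexible vertex, and Lemma \ref{rigid} if it has none. Finally, if $p\leq n^{2/3}/5$, then $100p/k^2=100p(p+1)^2/n^2<1$, so $\theta=0$. $\Box$

\begin{thebibliography}{99}
\bibitem{csaba} B. Csaba, A stability theorem for embedding bounded degree spanning trees, arXiv:2605.29080, 2026.
\bibitem{CLNS} B. Csaba, I. Levitt, J. Nagy-Gy\"orgy and E. Szemer\'edi, Tight bounds for embedding bounded degree trees, in: {\it Fete of Combinatorics and Computer Science}, Springer, 2010, 95--137.
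\bibitem{CY} A. Czygrinow and J. Yie, Balanced spanning caterpillars, arXiv:1711.10990, 2017.
\bibitem{dirac} G. A. Dirac, Some theorems on abstract graphs, {\it Proc. London Math. Soc.} (3) 2 (1952), 69--81.
\bibitem{DKM} N. Dragani\'c, P. Keevash and A. M\"uyesser, Cyclic subsets in regular Dirac graphs, arXiv:2503.01826, 2025.
\bibitem{faudree} R. J. Faudree, R. J. Gould, M. S. Jacobson and D. B. West, Minimum degree and dominating paths, {\it J. Graph Theory} 84 (2017), 202--213.
\bibitem{hoeffding} W. Hoeffding, Probability inequalities for sums of bounded random variables, {\it J. Amer. Statist. Assoc.} 58 (1963), 13--30.
\bibitem{KSS} J. Koml\'os, G. N. S\'ark\"ozy and E. Szemer\'edi, Spanning trees in dense graphs, {\it Combin. Probab. Comput.} 10 (2001), 397--416.
\bibitem{KLS} M. Krivelevich, C. Lee and B. Sudakov, Robust Hamiltonicity of Dirac graphs, {\it Trans. Amer. Math. Soc.} 366 (2014), 3095--3130.
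\bibitem{MM} J. Moon and L. Moser, On Hamiltonian bipartite graphs, {\it Israel J. Math.} 1 (1963), 163--165.
\bibitem{NW} C. St. J. A. Nash-Williams, Edge-disjoint Hamiltonian circuits in graphs with vertices of large valency, in: {\it Studies in Pure Mathematics}, Academic Press, 1971, 157--183.
\bibitem{yan} J. Yan, Spanning trees with large maximum degrees, arXiv:2510.17736, 2025.
\end{thebibliography}

\end{document}
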